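\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Erd\H{o}s-Ko-Rado theorem for Steiner systems\\ of strength at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A family of blocks of a design, no two of them disjoint, is called an Erd\H{o}s-Ko-Rado set. Rands proved in 1982 that the largest such families are the point-pencils when $v>k^2(k-1)$. We show that Steiner systems $S(t,k,v)$ with $t\geq3$ need essentially no condition on $v$: the conclusion holds whenever $v\geq 2k+3$, with the Witt design $S(4,7,23)$ as the only exception. The bound $2k+3$ is best possible, and it is automatic if $k\geq t+2$. For $t=3$ we also determine the second-largest maximal Erd\H{o}s-Ko-Rado sets when $k\geq5$ and $v$ exceeds a quadratic bound in $k$.
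\end{abstract}

\section{Introduction}

\subsection{Steiner systems}

\begin{definition}
Let $v>k>t\geq2$. A \emph{Steiner system} $S(t,k,v)$, or $t-(v,k,1)$ design, consists of $v$ points and a family $\B$ of $k$-sets of points, the blocks, such that every $t$-set lies in exactly one block. We call $t$ its \emph{strength}.
\end{definition}

For $0\leq i\leq t$, an $i$-set lies in
\[
\lambda_i=\delta\binom{v-i}{k-i}\quad\text{blocks, where }\delta=\binom{v-t}{k-t}^{-1}.
\]
Removing the $i$-set from these blocks gives a \emph{derived} system $S(t-i,k-i,v-i)$. Throughout we write
\[
h=k-t+1,\qquad r=\lambda_{t-1},\qquad d=v-2k .
\]
Thus $h\geq2$ and $v=rh+t-1$. By a theorem of Tits \cite{tits}, every Steiner system satisfies
\begin{equation}\label{tits}
v\geq(t+1)h .
\end{equation}
An $S(3,q+1,q^2+1)$ is an \emph{inversive plane} of order $q$. The systems $S(3,6,22)$, $S(4,7,23)$ and $S(5,8,24)$ are unique \cite{witt}; we call them the \emph{Witt designs}.

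\subsection{Erd\H{o}s-Ko-Rado theorems}

Erd\H{o}s, Ko and Rado \cite{ekr} showed that for $v\geq2k$ there are at most $\binom{v-1}{k-1}$ pairwise intersecting $k$-subsets of a $v$-set. Accordingly, a family of pairwise intersecting blocks is called an \emph{Erd\H{o}s-Ko-Rado set}. The $\lambda_1$ blocks on a given point form one, a \emph{point-pencil}. A design has the \emph{strict EKR property} if every other Erd\H{o}s-Ko-Rado set has fewer than $\lambda_1$ blocks. The basic result is the following case of a theorem of Rands, which is valid for designs of any index.

\begin{theorem}[\cite{rands}]
An $S(t,k,v)$ with $v>k^2(k-1)$ has the strict EKR property.
\end{theorem}

Later work has concentrated on $t=2$, where the points and lines of $\mathrm{PG}(3,k-1)$ show that a cubic bound is needed. De Boeck \cite{deboeck} proved the strict EKR property for $t=2$, $k\geq4$ and $r\geq k^2-3k+\frac34\sqrt k+2$, provided that $r\neq k^2-k+1$ and $(r,k)\neq(8,4)$. Adriaensen, Goryainov, Konstantinova and Kr\v{c}adinac \cite{agkk} proved it for maximal arcs in Desarguesian planes, and found many systems $S(2,8,120)$ in which it fails. See also \cite[Chapter 5]{gm}. For $t\geq3$, the closest results known to us concern the inversive planes that arise from ovoids \cite{adr1,adr2}. We will need two instances of the following theorem of Adriaensen.

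\begin{theorem}[\cite{adr2}]\label{adr}
The Miquelian inversive plane of odd order $q>3$ has the strict EKR property.
\end{theorem}

We show that the cubic threshold is peculiar to $t=2$.

\begin{theorem}\label{main}
Every Steiner system $S(t,k,v)$ with $t\geq3$ and $v\geq2k+3$, other than $S(4,7,23)$, has the strict EKR property.
\end{theorem}

Any two blocks of $S(4,7,23)$ meet, and $S(3,4,10)$ shows that $2k+3$ cannot be lowered. Together with Remark \ref{small}, the theorem decides the strict EKR property for all Steiner systems with $3\leq t\leq12$, and for all those with $t\geq3$ and $k\geq t+2$. The only systems with $t\geq3$ that we leave undecided are the $S(t,t+1,2t+4)$ with $t\geq13$ and $t+4$ prime. None of these is known to exist.

The framework is the ratio bound of Delsarte and Hoffman, which Lov\'asz \cite{lov} and Wilson \cite{wil} applied to the original problem. The difficulty here is that the parameters of a Steiner system do not determine the spectrum of its disjointness graph. We find the least eigenvalue nevertheless, by combining the eigenvalues of the Johnson scheme with an inequality averaged over the derived $2$-designs. This averaging follows the local-to-global idea of Garland \cite{gar}. Inversive planes of odd order need a separate argument.

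Sections 2 and 3 contain the tools. Theorem \ref{main} is proved in Section 4 for $t=3$ and in Section 5 for $t\geq4$. Section 6 treats the second-largest maximal Erd\H{o}s-Ko-Rado sets.

\section{Some special Steiner systems}

From now on $\D$ is an $S(t,k,v)$ with $t\geq3$. Its derived $2$-designs are systems $S(2,h+1,rh+1)$ with $r$ blocks on a point and $r(rh+1)/(h+1)$ blocks in all. Hence $r\geq h+1$ and $h+1\mid r(r-1)$. We first examine the smallest values of $r$.

\begin{lemma}\label{param}
Let $h\geq3$.
\begin{enumerate}
\item If $r=h+1$, then $\D$ is a Witt design.
\item If $r\geq h+2$ and $t\geq4$, then $r\geq h+5$ or $(t,k,v)=(4,15,171)$. If moreover $h=3$, then either $r\geq13$, or $r=8$ and $t\leq8$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $r=h+1$, the derived $2$-designs are projective planes of order $h$. Counting the blocks of a derived $3$-design gives $h+2\mid12$. There is no projective plane of order $10$ \cite{lam}, so $h=4$, and then $t\leq5$ by \eqref{tits}.

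Let $t\geq4$. If $r=h+2$, then $\D$ has a derived $S(4,q+2,q^2+2)$ with $q=h+1\geq4$, and counting its blocks gives $q+2\mid60$. An inversive plane of even order arises from an ovoid \cite{dem}, and a plane arising from an ovoid has a one-point extension only if its order is $2$ or $3$ \cite{pen}. So $q$ is odd, whence $q=13$. An $S(5,16,172)$ would have a non-integral number of blocks, so $t=4$.

The condition $h+1\mid r(r-1)$ excludes $r=h+3$, and allows $r=h+4$ only for $h=5$. In that case a derived $S(3,7,47)$ would have $47\cdot69/7$ blocks. Finally let $h=3$. Then $4\mid r(r-1)$ and $5\mid r(3r+1)(3r+2)$, which excludes $9\leq r\leq12$. If $r=8$ and $t\geq9$, a derived $S(9,11,32)$ would have a non-integral number of blocks.
\end{proof}

\begin{lemma}\label{primes}
If $h=2$, then $v-t=k+d+1$ has no prime divisor $p\leq k$. In particular $d\equiv k\pmod2$.
\end{lemma}
\begin{proof}
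The number $\lambda_{k-p}=(v-t+1)\cdots(v-t+p-1)/p!$ is an integer.
\end{proof}

We will also use that there is no $S(4,5,15)$ \cite{mh} and no $S(4,5,17)$ \cite{op}.

\section{The eigenvalue arguments}

\begin{notation}
We work in $\mathbb R^{\B}$ with the standard inner product. Let $\chi_P$ be the characteristic vector of the point-pencil at $P$. Let $U$ be the span of these vectors, $U_1=U\cap\one^\perp$ and $W=U^\perp$. Let $A$ be the matrix with $A(B,B')=1$ if $B\cap B'=\emptyset$, and $0$ otherwise. Let $G_i$ be the matrix with entries $\binom{|B\cap B'|}{i}$. For $f\in\mathbb R^\B$ and a set $X$ of points, put $f[X]=\sum_{B\supseteq X}f(B)$. Then
\[
\ip{f}{G_if}=\sum_{|X|=i}f[X]^2 .
\]
\end{notation}

Both $G_0$ and $G_1$ vanish on $W$. For $m\geq1$ we have
\begin{equation}\label{alt}
\sum_{i=0}^{n}(-1)^i\binom mi=(-1)^n\binom{m-1}{n}.
\end{equation}
Distinct blocks share fewer than $t$ points, so
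\begin{equation}\label{Aexp}
A=\sum_{i=0}^{t-1}(-1)^iG_i+(-1)^t\binom{k-1}{t-1}I .
\end{equation}
For $i<t$, a direct count gives
\begin{equation}\label{Gchi}
G_i\chi_P=\binom ki\lambda_{i+1}\one+\binom{k-1}{i-1}(\lambda_i-\lambda_{i+1})\chi_P .
\end{equation}
Thus $A\chi_P$ is a combination of $\one$ and $\chi_P$. It vanishes on the blocks through $P$, so $A\chi_P=\rho(\one-\chi_P)$ for a constant $\rho$. This constant counts the blocks through $P$ that miss a given block not containing $P$. It follows that $A$ acts as $-\rho$ on $U_1$, that $A\one=\frac{v-k}{k}\rho\one$, and that $A$ preserves $W$.

\begin{lemma}\label{ratio}
Let $v>2k$. Let $\cS$ be an Erd\H{o}s-Ko-Rado set with exactly $\lambda_1$ blocks, let $f$ be its characteristic vector, and let $g$ be the projection of $f$ on $W$. Then $\ip{g}{(A+\rho I)g}=0$. If $g=0$, then $\cS$ is a point-pencil.
\end{lemma}
\begin{proof}
The projection of $f$ on $\one$ has squared norm $\lambda_1^2/\lambda_0=\lambda_1k/v$. Since $\ip{f}{Af}=0$,
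\[
\rho\lambda_1=\ip{f}{(A+\rho I)f}=\frac{\rho v}{k}\cdot\frac{\lambda_1k}{v}+\ip{g}{(A+\rho I)g},
\]
which is the first claim. If $g=0$, write $f=\sum u_P\chi_P$ and $p_i=\sum u_P^i$. The three sums
\begin{align*}
\textstyle\sum_Bf(B)&=\lambda_1p_1,\\
\textstyle\sum_Bf(B)^2&=(\lambda_1-\lambda_2)p_2+\lambda_2p_1^2,\\
\textstyle\sum_Bf(B)^3&=(\lambda_1-3\lambda_2+2\lambda_3)p_3+3(\lambda_2-\lambda_3)p_1p_2+\lambda_3p_1^3
\end{align*}
all equal $\lambda_1$. As $\lambda_1-3\lambda_2+2\lambda_3=\lambda_1\frac{(v-k)(v-2k)}{(v-1)(v-2)}\neq0$, we get $p_1=p_2=p_3=1$. So one $u_P$ is $1$ and the others are $0$.
\end{proof}

\begin{corollary}\label{posdef}
Let $v>2k$. If every Erd\H{o}s-Ko-Rado set with exactly $\lambda_1$ blocks is a point-pencil, then $\D$ has the strict EKR property. This is the case if $A+\rho I$ is positive definite on $W$.
\end{corollary}
\begin{proof}
A larger Erd\H{o}s-Ko-Rado set would contain two point-pencils with $\lambda_1-1$ common blocks, whereas $\lambda_2<\lambda_1/2$. The second statement follows from Lemma \ref{ratio}.
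\end{proof}

We recall some facts on the Johnson scheme; see \cite{wil} or \cite[Chapter 6]{gm}. For $v\geq2k$, the space of real functions on all $k$-sets is an orthogonal sum $V_0\oplus\dots\oplus V_k$. Here $V_0\oplus\dots\oplus V_i$ is spanned by the indicator functions of the families $\{K: K\supseteq X\}$ with $|X|=i$. The matrix with entries $\binom{|K\cap K'|}{i}$ acts on $V_j$ as
\[
\theta_{i,j}=\binom{k-j}{i-j}\binom{v-i-j}{k-i},
\]
which is $0$ for $j>i$. The disjointness matrix acts on $V_j$ as
\begin{equation}\label{kneser}
\sum_{i=j}^k(-1)^i\theta_{i,j}=(-1)^j\binom{v-k-j}{k-j}.
\end{equation}
We note that
\begin{equation}\label{thetaratio}
\frac{\theta_{i-1,j}}{\theta_{i,j}}=\frac{(i-j)(v-i-j+1)}{(k-i+1)^2}\qquad(j\leq i).
\end{equation}
By \eqref{Gchi}, $G_i$ acts on $U_1$ as $\delta\theta_{i,1}$ for $i<t$.

\begin{notation}
Extend $f\in W$ by zero to all $k$-sets, and let $a_j$ be the squared norm of its projection on $V_j$. Then $\ip{f}{G_if}=\sum_j\theta_{i,j}a_j$. Since $G_1f=0$, we have $a_0=a_1=0$. For $1\leq j\leq t-1$ put
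\[
\theta_j=\theta_{t-1,j},\qquad
x_j=\frac1{\theta_j}\sum_{i=j}^{t-1}(-1)^{i-j}\theta_{i,j},\qquad
y_j=\frac1{\theta_j}\binom{v-k-j}{k-j},\qquad
\omega_j=1+\frac{(j-1)h}{k}.
\]
\end{notation}

The next lemma reduces the problem to inequalities between the parameters.

\begin{lemma}\label{criterion}
If $x_1>0$ and $(-1)^{j+1}x_j<\omega_jx_1$ for $2\leq j\leq t-1$, then $A+\rho I$ is positive definite on $W$.
\end{lemma}
\begin{proof}
Let $0\neq f\in W$, and let $Z$ be a set of $t-2$ points. In the $2$-design derived at $Z$, the Gram matrix of the blocks has eigenvalue $r(h+1)$ on the constant vectors, and its other eigenvalues are $r-1$ or $0$. This design has $r(rh+1)/(h+1)$ blocks, so
\[
\sum_{P\notin Z}f[Z\cup\{P\}]^2\leq(r-1)\sum_{B\supseteq Z}f(B)^2+\frac{h+1}{r}f[Z]^2 .
\]
Summing over $Z$ yields
\[
(t-1)\ip{f}{G_{t-1}f}-\frac{h+1}{r}\ip{f}{G_{t-2}f}\leq(r-1)\binom{k}{h+1}\|f\|^2 .
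\]
By \eqref{thetaratio}, $\theta_{t-2,j}\leq\theta_j(t-1-j)rh/(h+1)^2$ for $1\leq j\leq t-1$. So the coefficient of $a_j$ on the left is at least $\theta_j(t-1+jh)/(h+1)=\theta_j\omega_jk/(h+1)$. Therefore
\begin{equation}\label{garland}
\sum_{j=2}^{t-1}\omega_j\theta_ja_j\leq\gamma\|f\|^2,\qquad\text{where }\gamma=(r-1)\binom{k-1}{h}=\delta\theta_1 .
\end{equation}
Evaluating \eqref{Aexp} on $U_1$ gives $\rho+(-1)^t\binom{k-1}{t-1}=\gamma x_1$. Hence
\[
\ip{f}{(A+\rho I)f}=\gamma x_1\|f\|^2+\sum_{j=2}^{t-1}(-1)^jx_j\theta_ja_j .
\]
Choose $c$ with $0\leq c<x_1$ and $(-1)^{j+1}x_j\leq c\,\omega_j$ for all $j\geq2$. By \eqref{garland}, the right-hand side is at least $\gamma(x_1-c)\|f\|^2>0$.
\end{proof}

\begin{lemma}\label{xy}
For $1\leq j\leq t-1$ we have $x_j=y_j+(-1)^{t-1-j}\varepsilon_j$, where $0\leq\varepsilon_j\leq\frac{h}{k-j}$ and $\varepsilon_1\leq\frac1{t-1}$. Moreover, $y_j\leq\max\{1,y_1\}$.
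\end{lemma}
\begin{proof}
Put $n=t-1-j$. In a set of size $v-2j$, let $\xi$ be the size of the intersection of a fixed $(k-j)$-subset with a uniformly random one. With $C=\binom{v-2j}{k-j}$ we have $\mathbb E\binom{\xi}{i}=\theta_{i+j,j}/C$ and $\Pr(\xi=0)=y_j\theta_j/C$. So \eqref{alt} gives the formula for $x_j$, with
\[
\varepsilon_j=\mathbb E\left[\binom{\xi-1}{n}1_{\xi\geq1}\right]\Big/\ \mathbb E\binom{\xi}{n}.
\]
For $\xi\geq1$ we have $\binom{\xi-1}{n}=(1-\frac n\xi)\binom\xi n\leq\frac h{k-j}\binom\xi n$. Also $\binom{\xi-1}n\leq\binom{\xi}{n+1}$, so
\[
\varepsilon_1\leq\frac{\theta_{t,1}}{\theta_{t-1,1}}=\frac{h^2}{(t-1)(rh-1)}\leq\frac1{t-1}.
\]

For $n\geq1$ put $M=v-k-j=n+h+d$. Then $y_j/y_{j+1}=nM^2/\big((n+h)^2(M+h)\big)$, and
\[
nM^2-(n+h)^2(M+h)=n(n+d+2h)(d-2h)-h^2(d+2h).
\]
This is negative if $d\leq2h$, and increasing in $n$ otherwise. So once the sequence $y_{t-1},\dots,y_1$ stops decreasing, it never decreases again, and its maximum is at one of its ends. Finally $y_{t-1}=\binom{d+h}{h}/\binom{d+2h}{h}\leq1$.
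\end{proof}

\begin{remark}\label{witt}
The disjointness graphs of $S(3,6,22)$ and $S(5,8,24)$ have spectra $16^1,2^{55},(-6)^{21}$ and $30^1,7^{252},(-3)^{483},(-15)^{23}$; see \cite{bcn}. Here $\rho=6$ and $\rho=15$, and $\dim U_1=v-1$. So $A+\rho I$ is positive definite on $W$ for these two designs.
\end{remark}

\section{Classification results for $t=3$}

Let $t=3$. Then $k=h+2$, $\lambda_1=r(rh+1)/(h+1)$ and $\rho=\lambda_1-kr+\binom k2$. From \eqref{Aexp} we obtain
\begin{equation}\label{t3}
A+\rho I=G_2+\frac{(r-1)\big(rh-(h+1)^2\big)}{h+1}\,I\qquad\text{on }W.
\end{equation}
The constant is positive for $r\geq h+3$. For inversive planes, where $r=h+2$, it equals $-1$. We deal with them first.

\begin{lemma}\label{inv1}
Let $\D$ be an inversive plane of order $q\geq4$, let $\cS,f,g$ be as in Lemma \ref{ratio}, and put $a=\|g\|^2$. Then $\ip{g}{G_2g}=a$. If $q$ is even, then $a=0$. If $q\geq9$ is odd, then $a\leq2q$.
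\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{ratio} and \eqref{t3}. Call two blocks \emph{tangent} if they share exactly one point. The tangency graph has adjacency matrix $T=G_1-2G_2+(q^2-1)I$, so
\begin{equation}\label{meanT}
\ip{g}{Tg}=(q^2-3)a .
\end{equation}
A \emph{class at $P$} is a set of $q$ blocks that form a parallel class in the affine plane derived at $P$. Let $N$ be the incidence matrix of blocks against classes. Then $NN^\top=T+(q+1)I$. For a class $c$ at $P$, let $E(B,c)=1-\chi_P(B)$. Define
\[
Y=\big(T-(q-1)I\big)N-E .
\]
If $P\in B$, then $Y(B,c)=0$. If $P\notin B$, then $Y(B,c)+1$ is the number of blocks in $c$ tangent to $B$. In that case $B$ is an oval in the projective closure of the plane derived at $P$, and it misses the line at infinity. By Qvist's theorem \cite{qvist}, a point on a line missing an oval is on exactly one tangent if $q$ is even, and on zero or two tangents if $q$ is odd. Hence $Y=0$ for even $q$. For odd $q$, each row of $Y$ has squared norm $(q^2-q)(q+1)$.

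We claim that $Y^\top\chi_Q=0$ for every point $Q$. The entry at a class $c$ at $P$ is clearly zero if $Q=P$, so let $Q\neq P$. We count tangent pairs $(B,B')$ with $Q\in B$, $P\notin B$ and $B'\in c$. The member of $c$ through $Q$ occurs in $q-1$ pairs. Each other member occurs in $q$ pairs, one for each of its points different from $P$. The total is $q^2-1$, which is also the number of blocks containing $Q$ but not $P$. This proves the claim.

The columns of $E$ lie in $U$. Therefore $Y^\top f=Y^\top g=N^\top(T-(q-1)I)g$, and
\[
\|Y^\top f\|^2=\ip{g}{\psi(T)g},\qquad\psi(x)=(x-q+1)^2(x+q+1).
\]
The difference between $\psi$ and its tangent line at $x_0=q^2-3$ is $(x-x_0)^2(x+2x_0-q+3)$. This is nonnegative for $x\geq-q-1$, so on the spectrum of $T$. Thus \eqref{meanT} gives
\[
\|Y^\top f\|^2\geq a\,\psi(x_0)=a(q-2)^2(q+1)^2(q+2)(q-1).
\]
For even $q$ we find $a=0$. For odd $q$, the triangle inequality gives $\|Y^\top f\|^2\leq(q^2+q)^2(q^3-q)$. So $a\leq\frac{q^3(q+1)}{(q-2)^2(q+2)}$, which is at most $2q$ if $q\geq9$.
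\end{proof}

\begin{lemma}\label{inv2}
Every inversive plane of order $q\geq4$ has the strict EKR property.
\end{lemma}
\begin{proof}
For even $q$, combine Lemmas \ref{inv1} and \ref{ratio} with Corollary \ref{posdef}. The inversive planes of orders $5$ and $7$ are Miquelian \cite{den}, so Theorem \ref{adr} applies to them. Let $q\geq9$ be odd, and suppose that $\cS$ is an Erd\H{o}s-Ko-Rado set of size $\lambda_1=q^2+q$ that is not a point-pencil.

Write $f=F+g$ with $F=\sum u_P\chi_P$, and put $p_i=\sum u_P^i$. Then $p_1=1$, and for $P\neq Q$,
\[
f[P]=(q^2-1)u_P+q+1,\qquad f[PQ]=1+q(u_P+u_Q)+g[PQ].
\]
Further, $\lambda_1-a=\|F\|^2=(q^2-1)p_2+q+1$, so $p_2=1-a/(q^2-1)>0$. Every point $P$ is missed by some block of $\cS$. Hence $f[P]\leq\lambda_1-\rho=\frac12(q+1)(q+2)$, that is, $u_P\leq\frac{q}{2(q-1)}$. Consequently $p_3\leq\frac q{2(q-1)}p_2$.

By Lemma \ref{inv1}, the sum of $g[PQ]^2$ over ordered pairs is $2a$. The Cauchy-Schwarz inequality now gives
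\begin{align*}
\sum_{B\in\cS}F(B)^2&=\sum_Pu_P^2f[P]+\sum_{P\neq Q}u_Pu_Qf[PQ]\\
&\leq(q^2-2q-1)p_3+3qp_2+1+p_2\sqrt{2a}
\ \leq\ 1+p_2\left(\frac{q(q-1)}2+3q+2\sqrt q\right).
\end{align*}
On the other hand $\sum_{B\in\cS}F(B)=\|F\|^2$, so
\[
\sum_{B\in\cS}F(B)^2\geq\frac{q+1}{q}\big((q-1)p_2+1\big)^2
>1+p_2\,\frac{q-1}{q}\big((q+1)^2-a\big)>1+p_2\,q(q-1).
\]
Together these give $q(q-7)<4\sqrt q$, which is false for $q\geq9$. Corollary \ref{posdef} completes the proof.
\end{proof}

\begin{theorem}\label{three}
Every $S(3,k,v)$ with $v\geq2k+3$ has the strict EKR property.
\end{theorem}
\begin{proof}
If $r\geq h+3$, use \eqref{t3} and Corollary \ref{posdef}. Otherwise $v\geq2k+3$ forces $h\geq3$. By Lemma \ref{param}, $\D$ is then $S(3,6,22)$ or an inversive plane of order at least $4$. These are covered by Remark \ref{witt} and Lemma \ref{inv2}.
\end{proof}

\section{Classification results for $t\geq4$}

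We begin with $h\geq3$, where we verify the conditions of Lemma \ref{criterion}.

\begin{lemma}\label{y1}
If $t\geq5$, $h\geq3$ and $r\geq h+2$, then $y_1\geq1$.
\end{lemma}
\begin{proof}
Put $n=t-2$, $L=(r-2)h$ and $m=v-k-1=L+h-1$. Since $\binom m{n+h}\binom{n+h}h=\binom mh\binom{L-1}n$,
\[
y_1=\pi\,\frac{\binom{L-1}{n}}{\binom{n+h}{n}^2}=\pi\prod_{i=1}^n\varphi_i,\qquad
\varphi_i=\frac{i(L-i)}{(i+h)^2},\qquad
\pi=\frac{\binom mh}{\binom{m+h}h}\geq\Big(1-\frac1{r-1}\Big)^h .
\]
Lemma \ref{param} gives $r\geq h+5$, so $L\geq h(h+3)$. From \eqref{tits} we get $L\geq(n+1)(h-1)$. Note that $\varphi_i\geq1$ if and only if $L\geq2i+2h+h^2/i$.

Let $h\geq4$. For $4\leq i\leq2h$ we have $2i+2h+h^2/i\leq6h+h^2/4\leq L$. For $2h<i\leq n$ we have $L\geq(i+1)(h-1)\geq2i+3h-1$. So $\varphi_i\geq1$ for $4\leq i\leq n$, and clearly $\varphi_1\geq1$. Moreover
\[
\pi\geq\exp\Big(-\frac h{h+3}\Big),\qquad
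\varphi_2\varphi_3\geq6\Big(1-\frac{h+6}{(h+2)^2}\Big)\Big(1-\frac{3h+12}{(h+3)^2}\Big).
\]
The last expression increases with $h$. It exceeds $2.2>\exp(3/4)$ at $h=4$, which settles $h\leq9$. It exceeds $3>\exp(1)$ at $h=10$, which settles $h\geq10$.

Let $h=3$. If $r=8$, then $t\leq8$, and for $t=5,6,7,8$ the values of $y_1$ are
\[
\frac{38760}{35420},\quad\frac{77520}{61985},\quad\frac{125970}{99176},\quad\frac{167960}{148764}.
\]
Otherwise $r\geq13$, so $\pi>\frac12$ and $L\geq\max\{33,2n+2\}$. Then $\varphi_1\geq2$ and $\varphi_i\geq1$ for $i\leq13$, which settles $n\leq13$. For $n\geq14$ it suffices that $\binom{2n+1}n\geq2\binom{n+3}3^2$. This holds at $n=14$. With each step in $n$, the left side at least triples and the right side less than doubles.
\end{proof}

\begin{lemma}\label{hlarge}
If $t\geq4$, $h\geq3$ and $r\geq h+2$, then $A+\rho I$ is positive definite on $W$.
\end{lemma}
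\begin{proof}
We check the conditions of Lemma \ref{criterion} in three cases.
\begin{itemize}
\item Let $t=4$. By \eqref{thetaratio},
\[
x_3=1,\qquad x_2=\frac{v-4}{(h+1)^2}-1,\qquad x_1=1+\frac{2(v-3)}{(h+1)^2}\left(\frac{v-2}{(h+2)^2}-1\right).
\]
If $r\geq h+5$, then $v-2=rh+1\geq(h+2)^2$. So $x_1\geq1$ and $x_2\geq0$, and the conditions hold. Otherwise $(k,v)=(15,171)$ by Lemma \ref{param}. Then $x_1=\frac{859}{1183}$, $x_2=-\frac2{169}$ and $\omega_3=\frac{13}5$, and they hold again.

\item Let $t\geq6$ be even. Lemmas \ref{xy} and \ref{y1} give $x_1\geq y_1\geq1$. For even $j$ we have $-x_j\leq\varepsilon_j\leq1<\omega_jx_1$. For odd $j\geq3$ we have $(j-1)(k-j)>k$, because $j\leq k-3$ and $k\geq8$. Hence
\[
x_j\leq y_1+\frac h{k-j}<y_1+\frac{(j-1)h}k\leq\omega_jx_1 .
\]

\item Let $t\geq5$ be odd. The same lemmas give $x_1\geq\frac{t-2}{t-1}y_1>0$. For even $j$ we have $x_j>0$. For odd $j\geq3$ we have $\omega_j\geq1+\frac{2h}k>\frac{t-1}{t-2}$, because $2h(t-2)>k$. Hence $x_j\leq y_1<\omega_jx_1$.\qedhere
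\end{itemize}
\end{proof}

Now let $h=2$, that is, $k=t+1$. Here $v$ may be close to $2k$. Put $n=v-k=k+d$, so that $\delta=1/(n+1)$, $\theta_{t,1}=tn$ and $\theta_{k,1}=1$. Evaluating \eqref{Aexp} on $U_1$ with the help of \eqref{kneser}, we find
\begin{equation}\label{rho2}
\rho=\rho_0+\frac{(-1)^kk}{n+1},\qquad\text{where }\rho_0=\frac1{n+1}\binom{n-1}{k-1}.
\end{equation}

\begin{lemma}\label{htwo}
If $t\geq4$, $h=2$ and $d\geq3$, then $A+\rho I$ is positive definite on $W$.
\end{lemma}
\begin{proof}
Let $f\in W$ be a unit vector. We must show that $-\ip{f}{Af}<\rho$. Write $K=k-j$. From \eqref{kneser} and $G_t=kI$ we get
\begin{equation}\label{two}
-\ip{f}{Af}\leq\sum_{j\geq3\text{ odd}}\binom{K+d}{d}a_j,\qquad\sum_jK(K+d+1)a_j=k .
\end{equation}
For $K\geq1$ let $c(K)=\binom{K+d}d/\big(K(K+d+1)\big)$. This function increases, since
\[
\frac{c(K+1)}{c(K)}=\frac{K(K+d+1)^2}{(K+1)^2(K+d+2)}>\frac{K(K+d)}{(K+1)^2}\geq1 .
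\]
The term with $K=0$ occurs in the first sum only if $k$ is odd. So $-\ip f{Af}$ is at most $k\,c(k-3)$ for even $k$, and at most $1+k\,c(k-3)$ for odd $k$. Furthermore,
\[
k\,c(k-3)=\beta(n)\rho_0,\qquad\beta(n)=\frac{k(k-1)(k-2)(n+1)}{(k-3)(n-1)(n-2)^2}.
\]
The function $\beta$ decreases. At $n=k+4$ its denominator exceeds its numerator by $2k^3+8k^2-46k-36$, which is positive as $k\geq5$. By Lemma \ref{primes} there are three cases.
\begin{itemize}
\item Let $k$ be even and $d\geq4$. Then $\beta(n)\rho_0<\rho_0<\rho$.

\item Let $k$ be odd and $d\geq5$. Then
\[
\beta(n)<\frac{\beta(k+5)}{\beta(k+4)}=\frac{(k+2)^2(k+6)}{(k+3)(k+4)(k+5)}<\frac{k+2}{k+4}.
\]
Since $\rho_0$ increases with $n$, also $\rho_0\geq\binom{k+4}5/(k+6)\geq k+4$. Hence $1+\beta(n)\rho_0<\rho_0-1<\rho$.

\item Let $k$ be odd and $d=3$. Then $\rho=k(k-1)/6$, and $k+4$ is prime. The values $k=7$ and $k=9$ would give a derived $S(4,5,15)$ or $S(4,5,17)$, so $k\geq13$.

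Let $\phi$ be the projection of $f$ on $V_3$. Its pointwise square lies in $V_0\oplus\dots\oplus V_6$, and $t\geq6$. Therefore $\sum_{B\in\B}\phi(B)^2=\delta\|\phi\|^2$. It follows that $a_3=\ip f\phi\leq\sqrt{\delta a_3}$, so $a_3\leq1/(k+4)$.

We have $\binom{K+3}3=1+K(K+4)\tilde c(K)$, where $\tilde c(K)=\frac{K+2}6+\frac1{2K+8}$. The function $\tilde c$ increases, and $\tilde c(k-3)-\tilde c(k-5)<\frac13$. Thus \eqref{two} yields
\[
-\ip f{Af}\leq1+k\,\tilde c(k-5)+\frac{(k-3)(k+1)}{3(k+4)}=\rho-1+\frac k{2k-2}+\frac7{k+4}.
\]
This is less than $\rho$ for $k\geq13$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $t=3$ is Theorem \ref{three}. For $t\geq4$ we apply Corollary \ref{posdef}. Positive definiteness follows from Lemma \ref{htwo} if $h=2$, and from Lemma \ref{hlarge} if $h\geq3$ and $r\geq h+2$. By Lemma \ref{param} only $S(5,8,24)$ remains, and it is covered by Remark \ref{witt}.
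\end{proof}

\begin{remark}\label{small}
Suppose that $d\leq2$. Inequality \eqref{tits} reads $d\geq(t-1)(h-2)$, and there is no $S(3,5,12)$. So $h=2$, and \eqref{rho2} and Lemma \ref{primes} apply.
\begin{itemize}
\item If $d=0$, then $\rho=1$ and the blocks come in complementary pairs. There are $2^{\lambda_1}$ Erd\H{o}s-Ko-Rado sets of the maximum size $\lambda_1$, so the strict EKR property fails.
\item If $d=1$, then $\rho=0$. Any two blocks meet, and the property fails.
\item If $d=2$, then $t+4$ is prime. The values $t=7$ and $t=9$ would give a derived $S(4,5,15)$ or $S(4,5,17)$, so $t=3$ or $t\geq13$. The disjointness graph of the unique $S(3,4,10)$ is the Tutte-Coxeter graph, which is bipartite. This design therefore has $15$ pairwise intersecting blocks, while $\lambda_1=12$.
\end{itemize}
\end{remark}

Since the point-pencils are the maximum cliques of the block intersection graph, the points can be recovered from that graph.

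\begin{corollary}
For two Steiner systems as in Theorem \ref{main}, every isomorphism of their block intersection graphs is induced by an isomorphism of the systems.
\end{corollary}

\section{Maximal Erd\H{o}s-Ko-Rado sets in Steiner $3$-designs}

Let $t=3$, and let $P$ be a point outside a block $B$. Following \cite{deboeck}, we call the set consisting of $B$ and all blocks through $P$ that meet $B$ a \emph{triangle}. It is an Erd\H{o}s-Ko-Rado set with $kr-\binom k2+1$ blocks.

\begin{lemma}\label{degree}
Let $\cS$ be an Erd\H{o}s-Ko-Rado set in an $S(3,k,v)$, with at most $\Delta$ blocks on any point. Then $|\cS|\leq2\Delta+(k-1)(k-2)$.
\end{lemma}
\begin{proof}
Let $f$ be the characteristic vector of $\cS$, and let $n=|\cS|>0$. Let $\sigma$ be the number of ordered pairs of blocks of $\cS$ with exactly two common points. Then
\[
m:=\sum_Pf[P]^2=n(n+k-1)+\sigma,\qquad\sum_{P\neq Q}f[PQ]^2=nk(k-1)+2\sigma .
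\]
Two applications of the Cauchy-Schwarz inequality give
\[
\frac{m^2}n\leq\sum_{B\in\cS}\Big(\sum_{P\in B}f[P]\Big)^2=\sum_Pf[P]^3+\sum_{P\neq Q}f[P]f[Q]f[PQ]\leq m\Big(\Delta+\sqrt{nk(k-1)+2\sigma}\Big).
\]
The square root is at most $\frac n2+\binom k2+\frac\sigma n$. Hence $n+k-1\leq\Delta+\frac n2+\binom k2$.
\end{proof}

\begin{theorem}
Let $\D$ be an $S(3,k,v)$ with $k\geq5$ and $r=\frac{v-2}{k-2}>\frac{(k-2)(7k-9)}{2(k-4)}$. Then the largest maximal Erd\H{o}s-Ko-Rado sets other than the point-pencils are precisely the triangles.
\end{theorem}
\begin{proof}
Let $\cS$ be maximal, and neither a point-pencil nor a triangle. Then every point $P$ is missed by two blocks $B,B'\in\cS$. Put $j=|B\cap B'|\in\{1,2\}$. A block of $\cS$ through $P$ contains a point of $B\cap B'$, or else a point of each of $B\setminus B'$ and $B'\setminus B$. So there are at most $jr+(k-j)^2$ such blocks, and this is at most $2r+(k-2)^2$ because $r>2k$. By Lemma \ref{degree} and the assumption on $r$,
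\[
|\cS|\leq4r+(k-2)(3k-5)<kr-\binom k2+1 .
\]
A triangle has more than $r+1$ blocks, so it lies in no point-pencil. Any maximal set containing it is therefore a triangle, and so is equal to it.
\end{proof}

The theorem applies, for example, to every $S(3,q+1,q^3+1)$ with $q\geq7$.

\end{document}
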